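\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Path}{\mathsf{path}}
\newcommand{\ovf}{\mathsf{ovf}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The Optimal Bucket Size of Path ORAM Is Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Path ORAM hides a sequence of memory accesses by keeping $N$ blocks in a binary tree of buckets with $Z$ slots each. Blocks that do not fit wait in a stash, and the scheme is useful only if the stash stays small. Stefanov~\etal\ proved that it does for $Z=5$. Their experiments point to $Z=4$, which became the customary choice, but their union bound diverges at that value.

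We prove that $Z=4$ suffices and that no smaller value does. For $Z=4$, the stash holds more than $R$ blocks with probability at most $(2/R)(5/7)^R$, even if the addresses are chosen adaptively. For $Z\le 3$, a single pass over the data leaves $\Omega(N)$ blocks in the stash with overwhelming probability, regardless of the height of the tree. We pad the history, in a step similar to one that Bercea and Even use to bound the spare of a dictionary for random multisets, and apply convexity so that the variables that drive the overflow are independent. This turns the stash into a parking process on a binary tree, which we control with an explicit invariant.
\end{abstract}

\section{Introduction}

We study the space that a client needs in order to hide its memory accesses from a server. An \emph{oblivious RAM} (ORAM) stores $N$ blocks on the server and serves reads and writes so that the locations touched reveal nothing about the addresses requested~\cite{GO96}. In \emph{Path ORAM}~\cite{PathORAM}, the server holds a complete binary tree of height $L$. Each node is a \emph{bucket} with room for $Z$ blocks. Each block carries a random leaf as its \emph{label} and resides on the path from the root to that leaf. An access reads one path, relabels the requested block, and writes the path back. Blocks that cannot be written back remain with the client in the \emph{stash}.

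The client allocates the stash in advance, so an overflow is a failure of the scheme. Bandwidth and server space are both proportional to $Z$. One therefore wants the smallest $Z$ for which the stash size has an exponential tail that does not depend on $N$.

\head{The Bucket Size.}
Stefanov~\etal~\cite{PathORAM} proved that, for $Z=5$ and $L=\lceil\log N\rceil$, the stash exceeds $R$ blocks with probability at most $14\cdot 0.6002^R$.\footnote{We write $\log$ for the logarithm to base $2$.} Their experiments indicate that $Z=4$ is enough, even with a tree that is one level shorter. Implementations commonly use $Z=4$ on the strength of such experiments (see, e.g.,~\cite{Phantom}). However, the overflow probabilities required in cryptography, such as $2^{-80}$, are far beyond what simulation can test. We know of no earlier proof that $Z=4$ works, nor of a proof that $Z=3$ fails.

The proof in~\cite{PathORAM} takes a union bound over all subtrees that contain the root. In the terms of the present paper, each node of a subtree contributes a factor of
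\[
\min_{1<s<2}\ \frac{4}{(2-s)s^Z}
\]
to that bound. This factor is about $0.93$ for $Z=5$ and about $1.53$ for $Z=4$. To do better, one needs to control the joint behavior of all the buckets, and their contents depend on one another through the history of the accesses.

\subsection{Our Contributions}

We determine the optimal bucket size. In the following theorem, a \emph{scan} is a sequence of $N$ accesses to $N$ distinct addresses.

\begin{theorem}\label{thm:main}
Consider Path ORAM with $N$ addresses, height $L$, and bucket size $Z$. Let $S$ denote the number of blocks in the stash after a given number of accesses, and let $R\ge 1$ be an integer.
\begin{enumerate}[label=(\arabic*)]
\item If $Z=4$ and $N\le 3\cdot 2^L$, then against every adaptive adversary,
\[
\Pr[S>R]\le \frac{2}{R}\cdot\left(\frac57\right)^R .
\]
\item If $Z=5$ and $N\le 3\cdot 2^L$, then against every adaptive adversary, $\Pr[S>R]\le 1.2\cdot(5/9)^R$.
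\item There is a constant $c>0$ such that, for $Z\le 3$, every $L$, and every sufficiently large $N$, a scan results in $S\ge cN$ with probability at least $1-e^{-cN}$.
\item For every $Z$ there are constants $c_Z,C_Z>0$ such that, if $L>\lceil\log R\rceil$ and $N\ge C_ZR^2$, then a scan results in $\Pr[S>R]\ge c_Z\cdot R^{-(Z+1)}\cdot 2^{-R}$.
\end{enumerate}
\end{theorem}

Parts (1) and (3) show that four is the smallest bucket size that works. Part (1) covers both $L=\lceil\log N\rceil$ and $L=\lceil\log N\rceil-1$. When $N$ is a power of two, the shorter tree has fewer than $4N$ slots, compared with about $10N$ for the parameters of the bound in~\cite{PathORAM}. A stash of $152$ blocks overflows with probability below $2^{-80}$ per access, and a stash of $250$ blocks with probability below $2^{-128}$.

Part (2) improves the known bound for $Z=5$. Part (4) shows that no constant bucket size can bring the base of the exponent below $1/2$. We do not determine the exact base for $Z=4$, and our upper bounds do not address $N>3\cdot 2^L$.

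The padding step of our proof resembles the analysis of the \emph{spare} in the dynamic filter of Bercea and Even~\cite{BE20}. Their dictionary stores a random multiset in small bins and sends an element to the spare if its bin is full when it arrives. Thus the content of the spare depends on past states. They handle this by enlarging the set of full bins to a set of fixed size. The enlarged set is hit by the elements independently, whatever the history was.

In Path ORAM, the current labels form a random multiset of leaves, and the stash plays the role of the spare. We pad the history so that every past access contributes to the load, including those whose block has since been relabeled. Two applications of convexity then make the loads of the internal nodes \emph{independent} geometric variables with mean $1$ (Sec.~\ref{sec:reduce}). What remains is a recursion in one random variable. For $Z=4$, we show that this recursion preserves the inequality $\E[(3X-5)(7/5)^X]\le 0$, together with two simple side conditions (Sec.~\ref{sec:upper}). All the arithmetic can be checked by hand.

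\subsection{Our Model}

\head{The Adversary.}
An \emph{adaptive} adversary chooses each address after seeing the paths read in all previous accesses. It does not see the labels, the stash, or the contents of the buckets, which are encrypted. A fixed sequence of addresses is a special case. The bounds also apply to each tree of the recursive construction in~\cite{PathORAM}, because the other trees use independent labels.

\head{The Stash.}
As in~\cite{PathORAM}, we let the stash grow without limit and measure it between accesses. During an access, the client also holds the blocks of one path. The probability that a stash of capacity $R$ overflows within $t$ accesses is at most $t$ times the bound in Theorem~\ref{thm:main}.

\head{Randomness.}
Labels are independent and uniform. When several blocks compete for a slot, the tie may be broken arbitrarily.

\subsection{Related Work}

We discuss only the work that bears on stash bounds or on our proof.

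\head{Tree-Based ORAMs.}
The tree paradigm is due to Shi~\etal~\cite{SCSL11}. Stefanov~\etal~\cite{PathORAM} analyze Path ORAM by running it with unbounded buckets and pushing the excess toward the root afterwards. Lemma~\ref{lem:home} is their observation, and we include a proof for completeness. They go on to bound the total load of one subtree at a time, using negative association. We compare the entire vector of loads with an independent one.

Ring ORAM~\cite{Ring} and Circuit ORAM~\cite{Circuit} have stash bounds for buckets that hold four real blocks. These are different protocols: they evict along additional paths, chosen in the deterministic order of Gentry~\etal~\cite{Gentry13}. Ren~\etal~\cite{Ren13} study small buckets experimentally, and issue dummy accesses when the stash fills up. Theorem~\ref{thm:main} concerns Path ORAM without modifications.

\head{Parking on Trees.}
In the parking process, cars arrive at the nodes of a tree and drive toward the root until they find a free spot~\cite{LP16,GP19}. Aldous~\etal~\cite{ACCH23} located the phase transition on the infinite binary tree with one spot per node. Our recursion has $Z$ spots per node. The form of our invariant is borrowed from Collet~\etal~\cite{CEGM84}, who showed that the map $X\mapsto\max\{X_1+X_2-1,0\}$ preserves the sign of $\E[(X-1)2^X]$. In their case an exact identity holds. In ours there is a boundary term, and the side conditions are needed to determine its sign.

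\head{Probabilistic Tools.}
The comparisons in Sec.~\ref{sec:pad} use standard ideas on convex and directionally convex orders~\cite{SS07}. The branching process in Sec.~\ref{sec:lower} is the usual device for bounding the speed of a branching random walk~\cite{Kingman75}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} defines the protocol and the order in which we compare random variables. The reduction to independent loads appears in Sec.~\ref{sec:reduce}. We analyze the resulting recursion for $Z=4$ and $Z=5$ in Sec.~\ref{sec:upper}, and derive the lower bounds in Sec.~\ref{sec:lower}. Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\head{Notation.}
Let $\NN=\{0,1,2,\ldots\}$ and $x_+\triangleq\max\{x,0\}$. Let $V$ be the set of nodes of a complete binary tree whose root has depth $0$ and whose $2^L$ leaves have depth $L$. For a leaf $y$, let $\Path(y)$ be the path from the root to $y$. We say that $y$ is \emph{under} $v$ if $v\in\Path(y)$.

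We write $\Poi(\lambda)$ for a Poisson variable with mean $\lambda$. The letters $G,G',G_1,\ldots$ denote \emph{geometric} variables, with $\Pr[G=k]=2^{-k-1}$ for $k\in\NN$. They are independent of one another and of everything else. We use the following facts, for $r\in\NN$ and $1\le s<2$:
\begin{align}
\Pr[G\ge r]&=\E[(G-r)_+]=2^{-r}, &
\E[s^G]&=\frac1{2-s}, &
\E[Gs^G]&=\frac{s}{(2-s)^2},\label{eq:geo}\\
\Pr[G+G'=r]&=\frac{r+1}{2^{r+2}}, &
\Pr[G+G'\ge r]&=\frac{r+2}{2^{r+1}}.\label{eq:geo2}
\end{align}
If $\Lambda$ is exponential with mean $1$, then $\Poi(\Lambda)$ is geometric, because $\int_0^\infty e^{-2\lambda}\lambda^k/k!\,d\lambda=2^{-k-1}$.

\subsection{Path ORAM}

Initially, the buckets and the stash are empty, and every address has an independent uniform label. An access to address $a$ proceeds as follows.
\begin{enumerate}[label=(\roman*)]
\item Let $y$ be the label of $a$. Give $a$ a fresh uniform label.
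\item Move all the blocks on $\Path(y)$ to the stash. Read or write block $a$, creating it in the stash if this is its first access.
\item Visit the nodes $v$ of $\Path(y)$ from the leaf to the root. Among the blocks in the stash whose label is under $v$, move as many as possible, up to $Z$, into $v$.
\end{enumerate}

\begin{observation}\label{obs:random}
At all times, conditioned on the view of the adversary, the current labels are independent and uniform. The leaves $y$ read in successive accesses are independent and uniform.
\end{observation}
\begin{proof}
Use induction on the number of accesses. The address is chosen on the basis of the view, so its label is uniform given the view. The access reveals this label only, and replaces it by a fresh one.
\end{proof}

\subsection{Overflow and Convex Order}

\begin{definition}[overflow]
For a vector of \emph{loads} $u\in\NN^V$ and a node $v$ with children $\ell$ and $r$, define
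\[
\ovf_v(u)\triangleq\bigl(u_v+\ovf_\ell(u)+\ovf_r(u)-Z\bigr)_+ .
\]
For a leaf $v$, define $\ovf_v(u)\triangleq(u_v-Z)_+$.
\end{definition}

\begin{definition}[increasing convex order]
For random variables $A,B$ with values in $\NN$, we write $A\preceq B$ if $\E[(A-k)_+]\le\E[(B-k)_+]$ for every $k\in\NN$.
\end{definition}

Every nondecreasing convex function $\psi$ on $\NN$ is a constant plus a nonnegative combination of the functions $(x-k)_+$. Hence $A\preceq B$ implies $\E[\psi(A)]\le\E[\psi(B)]$. It follows that the order is preserved by adding an independent variable to both sides, and by applying $x\mapsto(x-k)_+$ to both sides.

\section{Reduction: From the Stash to Independent Loads}\label{sec:reduce}

For a random variable $X$ with values in $\NN$, let
\[
\Phi_Z(X)\triangleq(G+X_1+X_2-Z)_+ ,
\]
where $X_1,X_2$ are independent copies of $X$. We view $\Phi_Z$ as a map on distributions. By the preceding remarks, $X\preceq X'$ implies $\Phi_Z(X)\preceq\Phi_Z(X')$. In this section we prove the following lemma, in which $\Phi_Z^L$ denotes the $L$-fold iterate.

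\begin{lemma}\label{lem:reduce}
If $N\le 3\cdot 2^L$, then against every adaptive adversary,
\[
S\preceq\Phi_Z^L\bigl((\Poi(3)-Z)_+\bigr).
\]
\end{lemma}

\subsection{The Home of a Block}

Fix the number $t$ of accesses. The $j$th most recent access has \emph{age} $j$, and $y_j$ denotes the leaf that it read. The age of a block is the age of the last access to it. Let $J\subseteq\{1,\ldots,t\}$ be the set of ages of the blocks, so that $|J|\le N$. For $j\in J$, let $x_j$ be the current label of the block of age $j$.

\begin{definition}[home]
The \emph{home} of a block with age $j$ and label $x$ is the deepest node of $\Path(x)$ that lies on $\Path(y_1)\cup\cdots\cup\Path(y_j)$. The \emph{load} $u_v$ is the number of blocks whose home is $v$.
\end{definition}

\begin{lemma}[\cite{PathORAM}]\label{lem:home}
$S=\ovf_\rt(u)$.
\end{lemma}
\begin{proof}
Regard the stash as a location above the root. We claim that after each access, every block is stored at or above its home, and that all the buckets from its home up to, but excluding, its location are full.

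Consider an access that reads a path $P$. If a block is stored in a bucket off $P$, then the subtree of that bucket is disjoint from $P$. The home of the block and the buckets in question do not change.

Every other block, including the requested one, is in the stash when step (iii) begins. Let $w$ be the deepest node of $P$ that its label is under. Step (iii) places the block at or above $w$, and it fills all the buckets from $w$ up to, but excluding, that location. If this is the requested block, or if its previous home is on $P$, then its new home is $w$ and the claim holds. Otherwise its home is unchanged and lies strictly below $w$. The buckets from that home up to, but excluding, $w$ were full, and they are untouched because they are off $P$. This proves the claim.

Let $o_v$ count the blocks whose home is in the subtree of $v$ and that are stored strictly above $v$. Suppose that $v$ has children $\ell$ and $r$. The blocks in bucket $v$ together with those counted by $o_v$ number $u_v+o_\ell+o_r$. By the claim, $o_v>0$ only if $v$ is full. Thus $o_v=(u_v+o_\ell+o_r-Z)_+$. Similarly, $o_v=(u_v-Z)_+$ for a leaf. Hence $o_v=\ovf_v(u)$ for all $v$, and $S=o_\rt$.
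\end{proof}

\subsection{Fair Histories}

It is convenient to list the past from the most recent event to the oldest. A \emph{history} is a list of entries, each of which is either a \emph{read} or a \emph{block}, and each of which carries a leaf. The home of a block with leaf $x$ is the deepest node of $\Path(x)$ that lies on the path of some read earlier in the list. A block that precedes all the reads has no home. For example, a scan yields the history $y_1,x_1,y_2,x_2,\ldots,y_N,x_N$.

A \emph{fair history} is an infinite list of independent entries. Each is a read or a block with probability $1/2$, and carries an independent uniform leaf.

\begin{lemma}\label{lem:fair}
In a fair history, the loads of the internal nodes are independent and geometric.
\end{lemma}
\begin{proof}
Give every leaf two Poisson processes on $(0,\infty)$, one of reads and one of blocks. All the processes are independent and have rate $2^{-L}$. Listing their points in increasing order yields a fair history.

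Let $T_v$ be the first point of a read under $v$. Consider an internal node $v$ of depth $d$ with children $\ell$ and $r$. Then $T_\ell$ and $T_r$ are independent exponential variables with rate $2^{-d-1}$, and $T_v=\min\{T_\ell,T_r\}$. By memorylessness, $\Delta_v\triangleq|T_\ell-T_r|$ is exponential with rate $2^{-d-1}$ and is independent of $T_v$. The pair $(T_v,\Delta_v)$ is a function of $(T_\ell,T_r)$. So, by induction from the leaves, $T_v$ and the variables $\Delta_w$ of the internal nodes $w$ in the subtree of $v$ are mutually independent. In particular, all the $\Delta_v$ are independent.

A block has home $v$ exactly when its leaf is under the child of $v$ that is read later and its point lies in $(T_v,T_v+\Delta_v)$. Given the reads, these regions are disjoint for distinct nodes. The loads are therefore conditionally independent Poisson variables with means $2^{-d-1}\Delta_v$. These means are independent and exponential with mean $1$, and the lemma follows.
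\end{proof}

\subsection{Padding the History}\label{sec:pad}

The actual history is not fair. The adversary decides which ages carry a block, and no age carries more than one. Padding takes care of the first issue, and convexity takes care of the second.

Fix $k\in\NN$ and let $F(u)\triangleq(\ovf_\rt(u)-k)_+$. Let $e_w\in\NN^V$ be the unit vector of node $w$. Note that $0\le F(u+e_w)-F(u)\le1$.

\begin{claim}\label{clm:convex}
Let $\xi_1,\xi_2,\ldots$ be independent and identically distributed vectors in $\{0\}\cup\{e_w:w\in V\}$. Let $U$ be an independent load vector with finite mean. For a random count $K$ that is independent of all these, define $g(K)\triangleq\E[F(U+\xi_1+\cdots+\xi_K)]$. Then
\[
g(1)\le g(\Poi(1))\le g(G).
\]
\end{claim}
\begin{proof}
Consider the class of nondecreasing functions $H$ on $\NN^V$ for which every increment $H(u+e_w)-H(u)$ is nondecreasing in $u$. The class contains the coordinates and is closed under sums. It is also closed under composition with a nondecreasing convex function $\psi$. Indeed, increasing $u$ increases both the point at which $\psi$ is evaluated and the size of the step. By induction from the leaves, the class contains every $\ovf_v$, and hence it contains $F$.

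For an integer $m$, we have $g(m+1)-g(m)=\E[F(U_m+\xi)-F(U_m)]$, where $U_m=U+\xi_1+\cdots+\xi_m$ and $\xi$ is an independent copy of $\xi_1$. Since $U_m$ is nondecreasing in $m$, the function $g$ is convex on $\NN$. Jensen's inequality gives $g(1)\le g(\Poi(1))$.

The second derivative of $\lambda\mapsto g(\Poi(\lambda))$ is the expected second difference of $g$ at $\Poi(\lambda)$, which is nonnegative. Applying Jensen's inequality to an exponential $\Lambda$ with mean $1$ gives $g(\Poi(1))\le g(\Poi(\Lambda))=g(G)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Extend $y_1,\ldots,y_t$ to an infinite sequence of independent uniform leaves. Condition on this sequence and on $J$. By Observation~\ref{obs:random}, the labels $(x_j)_{j\in J}$ remain independent and uniform.

Let $\tau_v$ be the smallest $j$ for which $y_j$ is under $v$. Almost surely, all the $\tau_v$ are finite. For an internal node $v$ of depth $d$, let $\tau'_v$ be the larger of the values of its two children. A block of age $j$ with a uniform label has home $v$ with probability $2^{-d-1}$ if $\tau_v\le j<\tau'_v$, and with probability $0$ otherwise. Its home is any given leaf with probability at most $2^{-L}$.

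We modify the loads in three steps, none of which decreases the conditional expectation of $F$.

\emph{Step 1.} For each $j\in J$ in turn, replace the block of age $j$ by $\Poi(1)$ blocks of age $j$ with independent uniform labels. The first inequality of Claim~\ref{clm:convex} applies to each replacement. The loads are now independent Poisson variables. The mean at a leaf is at most $|J|/2^L\le3$. The mean at an internal node $v$ of depth $d$ is at most $2^{-d-1}(\tau'_v-\tau_v)$.

\emph{Step 2.} Pad every load with an independent Poisson variable, so that its mean equals the upper bound just stated. This does not decrease $F$, and the resulting distribution no longer depends on $J$. It can be generated as follows. The leaves receive independent $\Poi(3)$ loads. Independently, \emph{every} age $j\ge1$ receives $\Poi(1)$ blocks with uniform labels, and a block is discarded if its home is a leaf. Only the finitely many ages $j<\max_v\tau_v$ contribute.

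\emph{Step 3.} For each age in turn, replace its $\Poi(1)$ blocks by a geometric number of blocks, still discarding those whose home is a leaf. The second inequality of Claim~\ref{clm:convex} applies to each replacement, with $\xi_i=0$ for a discarded block.

Now remove the conditioning. By Observation~\ref{obs:random}, the reads $y_1,y_2,\ldots$ are independent and uniform. Each is followed by an independent geometric number of blocks. This is a fair history from its first read onward. By Lemma~\ref{lem:fair}, the internal loads are independent and geometric. They are also independent of the $\Poi(3)$ loads at the leaves.

For these loads, the overflow at the root is distributed as $X\triangleq\Phi_Z^L((\Poi(3)-Z)_+)$. Together with Lemma~\ref{lem:home}, we have shown that $\E[(S-k)_+]\le\E[(X-k)_+]$. Since $k$ was arbitrary, $S\preceq X$.
\end{proof}

\section{Overflow Analysis (Large Buckets)}\label{sec:upper}

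By Lemma~\ref{lem:reduce}, it suffices to bound the iterates of $\Phi_Z$. We first replace the starting distribution by a more convenient one. Let $X_0$ equal $2+G$ with probability $1/7$, and $0$ otherwise.

\begin{claim}\label{clm:start}
$(\Poi(3)-4)_+\preceq X_0$.
\end{claim}
\begin{proof}
Let $\Pi=\Poi(3)$ and $\pi_j\triangleq\E[(\Pi-j)_+]$. Since $e^{-3}<1/20$,
\[
\pi_4=3-4+\E[(4-\Pi)_+]=-1+26.5\,e^{-3}<3/7 .
\]
For $i\ge5$, we have $\Pr[\Pi=i+1]\le\Pr[\Pi=i]/2$. So for $j\ge 4$,
\[
\pi_{j+1}=\sum_{i\ge j+1}(i-j)\Pr[\Pi=i+1]\le\pi_j/2 .
\]
Hence $\pi_{4+k}\le(3/7)2^{-k}$ for all $k\in\NN$. On the other hand, $\E[(X_0-k)_+]$ equals $3/7$ for $k=0$, and it equals $(4/7)2^{-k}$ for $k\ge1$.
\end{proof}

\subsection{Four Slots}

Throughout this subsection, let
\[
s\triangleq\frac75,\qquad \varphi(k)\triangleq(3k-5)\,s^k\quad\text{for every integer }k.
\]
By Eq.~\ref{eq:geo},
\begin{equation}\label{eq:tilt}
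\E[s^G]=\frac53,\qquad \E[(3G-7)s^G]=0 .
\end{equation}
It follows that, for $i\ge1$,
\[
m_i\triangleq\E[\varphi(i+G)]=\frac53\,(3i+2)\,s^i .
\]

\begin{definition}[good distribution]\label{def:good}
A random variable $X$ with values in $\NN$ is \emph{good} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item The distribution of $X$ is a mixture of the constant $0$, with weight $p$, and the distributions of $i+G$ for $i\ge1$, with weights $w_i$.
\item $\Pr[X>0]\le1/7$.
\item $\E[\varphi(X)]\le0$.
\end{enumerate}
\end{definition}

Since $\varphi\ge-5$ on $\NN$, the expectation in (c) is well defined. Condition (c) implies that $\E[s^X]$ and $\E[Xs^X]$ are finite. Given (a), it is equivalent to
\begin{equation}\label{eq:budget}
\sum_{i\ge1}w_im_i\le5p .
\end{equation}
The variable $X_0$ is good, because $p=6/7$, $w_2=1/7$, and $m_2<27$.

\begin{lemma}\label{lem:invariant}
If $X$ is good, then $\Phi_4(X)$ is good.
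\end{lemma}
\begin{proof}
Let $\theta\triangleq1-p=\Pr[X>0]$. Write $W\triangleq X_1+X_2$, $Y\triangleq G+W$, and $X'\triangleq(Y-4)_+$. We verify the three conditions for $X'$.

\emph{Condition (a).} Fix $W=w$. If $w\ge5$, then $X'=(w-4)+G$. If $w\le4$, then by memorylessness, $X'$ conditioned on $X'>0$ is distributed as $1+G$. Averaging over $w$ gives a mixture of the required form.

\emph{Condition (b).} Let $q_i\triangleq\Pr[i+G+G'\ge5]$. We distinguish whether zero, one, or two of $X_1,X_2$ are positive, and obtain
\begin{equation}\label{eq:positive}
\Pr[X'>0]=\Pr[Y\ge5]\le\frac{p^2}{32}+2p\sum_{i\ge1}w_iq_i+\theta^2 .
\end{equation}
The following table, in which $q_i$ is computed from Eq.~\ref{eq:geo2}, shows that $q_i\le0.11+0.008\,m_i$ for every $i\ge1$.
\[
\begin{array}{l|ccccc}
i&1&2&3&4&\ge5\\\hline
q_i&0.1875&0.3125&0.5&0.75&1\\
\text{lower bound on }m_i&11&26&50&89&152\\
\text{lower bound on }0.11+0.008\,m_i&0.198&0.318&0.51&0.822&1.326
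\end{array}
\]
By Eq.~\ref{eq:budget}, $\sum_iw_iq_i\le0.11\,\theta+0.04\,p$. Substituting in Eq.~\ref{eq:positive},
\[
\Pr[X'>0]\le0.11125\,p^2+0.22\,p\theta+\theta^2\le0.11125\,(p+\theta)^2+\theta^2\le0.11125+\frac1{49}<\frac17 .
\]

\emph{Condition (c).} We first ignore the truncation at $0$. We have
\[
\varphi(Y-4)=s^{-4}\cdot\bigl((3G-7)+(3X_1-5)+(3X_2-5)\bigr)\cdot s^{G}s^{X_1}s^{X_2}.
\]
By independence and Eq.~\ref{eq:tilt},
\begin{equation}\label{eq:bulk}
\E[\varphi(Y-4)]=s^{-4}\cdot\frac53\cdot2\,\E[s^X]\cdot\E[\varphi(X)]\le0 .
\end{equation}

The truncation matters only if $Y\le3$. The relevant values of $\varphi$ are
\[
\varphi(0)=-5,\quad\varphi(-1)=-\frac{40}7,\quad\varphi(-2)=-\frac{275}{49},\quad
\varphi(-3)=-\frac{250}{49},\quad\varphi(-4)=-\frac{10625}{2401}.
\]
Therefore $\varphi(X')=\varphi(Y-4)+\frac5{2401}\,b(Y)$, where
\[
b(0)=-276,\quad b(1)=49,\quad b(2)=294,\quad b(3)=343,\quad b(j)=0\ \text{ for }j\ge4 .
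\]
By Eq.~\ref{eq:bulk}, it remains to prove that $\E[b(Y)]\le0$.

With probability $p^2$ we have $W=0$. In this case $Y=G$, and
\[
\E[b(G)]=-\frac{276}2+\frac{49}4+\frac{294}8+\frac{343}{16}=-67.5625 .
\]
Conditioned on $W>0$, condition (a) for $X$ implies that $W$ is a mixture of the distributions of $i+G'$ with $i\ge1$. Then $Y$ is a mixture of the distributions of $i+G+G'$. By Eq.~\ref{eq:geo2}, the sum $G+G'$ equals $0,1,2$ with probabilities $\frac14,\frac14,\frac3{16}$, respectively. Hence
\[
\E[b(i+G+G')]=
\begin{cases}
\frac{49}4+\frac{294}4+\frac{3\cdot343}{16}=150.0625&\text{if }i=1,\\[2pt]
\frac{294}4+\frac{343}4=159.25&\text{if }i=2,\\[2pt]
\frac{343}4=85.75&\text{if }i=3,\\[2pt]
0&\text{if }i\ge4 .
\end{cases}
\]
Condition (b) for $X$ gives $p^2\ge36/49$. We conclude that
\[
\E[b(Y)]\le-67\,p^2+160\,(1-p^2)\le\frac{-67\cdot36+160\cdot13}{49}=-\frac{332}{49}<0 .\qedhere
\]
\end{proof}

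\subsection{Five Slots}

With one more slot, a single exponential moment is enough.

\begin{claim}\label{clm:five}
Let $\sigma\triangleq9/5$. If $\E[\sigma^X]\le15/7$, then $\E[\sigma^{\Phi_5(X)}]\le15/7$.
\end{claim}
\begin{proof}
Let $Y\triangleq G+X_1+X_2$. Since $Y\ge G$,
\[
\sigma^{(Y-5)_+}-\sigma^{Y-5}=(1-\sigma^{Y-5})_+\le(1-\sigma^{G-5})_+=\sigma^{(G-5)_+}-\sigma^{G-5}.
\]
We have $\E[\sigma^G]=5$, so $\E[\sigma^{G-5}]=5/\sigma^5<0.265$. By memorylessness, $\E[\sigma^{(G-5)_+}]=1+(5-1)/32=9/8$. Taking expectations,
\[
\E[\sigma^{\Phi_5(X)}]\le\frac5{\sigma^5}\bigl(\E[\sigma^X]^2-1\bigr)+\frac98\le0.265\cdot\frac{176}{49}+\frac98<2.08<\frac{15}7 .\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the accesses form a scan. The history is $y_1,x_1,\ldots,y_N,x_N$, and by Observation~\ref{obs:random} its $2N$ leaves are independent and uniform. For the analysis, we extend it to an infinite alternating list of reads and blocks with independent uniform leaves. Only the first $2N$ entries determine the actual loads.

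Seen from a deep node, this list is almost fair.

\begin{observation}\label{obs:thin}
Fix a node $v$ of depth $d$, let $\alpha\triangleq2^{-d}$, and scan the list from any position for entries under $v$. Given everything seen so far, the next such entry is a block with probability $\frac1{2-\alpha}$ or $\frac{1-\alpha}{2-\alpha}$, and its leaf is uniform under $v$. Both probabilities are within $\alpha$ of $1/2$.
\end{observation}
\begin{proof}
Each entry is under $v$ independently with probability $\alpha$. The first success comes at an odd trial with probability $\alpha/(1-(1-\alpha)^2)=1/(2-\alpha)$.
\end{proof}

\subsection{Three Slots}

Let $Q_h$ be the overflow at the root of a tree with $h$ levels, bucket size $3$, and independent geometric loads at all its nodes.

\begin{claim}\label{clm:super}
There are integers $h$ and $k$ such that $\E[\min\{Q_h,k\}]\ge5$.
\end{claim}
\begin{proof}
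We have $\binom{4n}{3n+1}\ge\frac14\binom{4n}{n}\ge\frac{(256/27)^n}{4(4n+1)}$. Therefore
\[
2^n\cdot\Pr[G_1+\cdots+G_n=3n+1]=2^n\binom{4n}{3n+1}2^{-4n-1}\ge\frac{(32/27)^n}{8(4n+1)} .
\]
Fix $n$ for which the right-hand side exceeds $1$.

Place independent geometric loads on the infinite binary tree. Call $w$ an \emph{offspring} of $v$ if $w$ is a descendant $n$ levels below $v$ and the loads of the $n$ nodes from $v$ to the parent of $w$ sum to at least $3n+1$. Starting at the root, this defines a Galton--Watson process, because distinct individuals examine disjoint sets of nodes. Its mean number of offspring exceeds $1$, so it survives with some probability $q>0$.

The overflow at the root is at least $\sum_v(u_v-3)$ along any downward path that starts at the root. Thus survival implies $Q_{kn}\ge k$ for every $k$. Take $k\triangleq\lceil5/q\rceil$ and $h\triangleq kn$.
\end{proof}

\begin{lemma}\label{lem:three}
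Part (3) of Theorem~\ref{thm:main} holds.
\end{lemma}
\begin{proof}
The loads do not depend on $Z$, and the overflow is nonincreasing in $Z$. So we may assume that $Z=3$. The tree has fewer than $6\cdot2^L$ slots, and if $N\ge12\cdot2^L$, then $S\ge N/2$. Assume from now on that $N<12\cdot2^L$.

Take $h$ and $k$ from Claim~\ref{clm:super}. Choose a constant $m$ such that, with probability at least $1-1/(3k)$, the first $m$ entries of a fair history on a tree of height $h$ include a read of every leaf. Let $M\ge12\cdot2^h$ be a sufficiently large constant. Choose the integer $d$ with $N/(2M)<2^d\le N/M$. Then $d+h\le L$.

For a node $v$ of depth $d$, compute the overflow at $v$ from the loads in the top $h$ levels of its subtree, treating deeper loads as $0$. Let $\zeta_v$ be the minimum of this value and $k$. Then $\zeta_v\le\ovf_v(u)$.

We show that $\E[\zeta_v]\ge4$. Keep the entries under $v$, and replace the leaf of each by its ancestor at depth $d+h$. The result is a history on a tree of height $h$, whose internal nodes are the $h$ levels in question. Using Observation~\ref{obs:thin}, couple it entry by entry with a fair history. Each of the following events has probability at most $1/(3k)$.
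\begin{enumerate}[label=(\roman*)]
\item The two histories differ within their first $m$ entries. This has probability at most $m2^{-d}$, which is small enough for large $N$.
\item Fewer than $m$ of the $2N$ actual entries are under $v$. Their number is binomial with mean at least $2M$, so the bound holds for large $M$.
\item The first $m$ entries of the fair history do not include a read of every leaf.
\end{enumerate}
If none of these occurs, then in both histories no block after the $m$th entry has an internal home, and so the internal loads coincide. By Lemma~\ref{lem:fair}, $\E[\zeta_v]\ge\E[\min\{Q_h,k\}]-k\cdot(1/k)\ge4$.

The sum of $\zeta_v$ over the $2^d$ nodes of depth $d$ is a function of $2N$ independent leaves. Changing one leaf affects at most two terms, each by at most $k$. By McDiarmid's inequality~\cite{McD89},
\[
\Pr\Bigl[\sum_v\zeta_v\le3.5\cdot2^d\Bigr]\le\exp\left(-\frac{2\,(2^{d-1})^2}{2N\,(2k)^2}\right)=e^{-\Omega(N)} .
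\]
The buckets of depth less than $d$ have fewer than $3\cdot2^d$ slots in total. By Lemma~\ref{lem:home}, except with probability $e^{-\Omega(N)}$,
\[
S\ge\sum_v\zeta_v-3\cdot2^d\ge2^{d-1}\ge\frac N{4M} .\qedhere
\]
\end{proof}

\subsection{The Tail for Arbitrary Bucket Sizes}

\begin{claim}\label{clm:tail}
Part (4) of Theorem~\ref{thm:main} holds.
\end{claim}
\begin{proof}
Let $d\triangleq\lceil\log R\rceil$, $\alpha\triangleq2^{-d-1}$, and $k\triangleq R+1+Z(d+1)$. Then $1/(4R)\le\alpha\le1/(2R)$ and $k=O(R)$, where the hidden constants depend on $Z$. Choose $C_Z$ so that $N\ge C_ZR^2$ implies $N\alpha\ge32k$.

Fix a node $v$ of depth $d$ with children $\ell$ and $r$. Condition on the event that $y_1$ is under $\ell$, which has probability $\alpha$. By Observation~\ref{obs:thin}, the first $k$ entries under $r$ are all blocks with probability at least
\[
\beta\triangleq\left(\frac{1-\alpha}{2-\alpha}\right)^k\ge2^{-k}(1-\alpha)^k=\Omega(2^{-k}) .
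\]
Note also that $\beta\ge3^{-k}$. By a Chernoff bound, the probability that fewer than $k$ of the remaining $2N-1$ actual entries are under $r$ is at most $e^{-N\alpha/8}\le e^{-4k}\le\beta/2$.

Hence, with probability at least $\alpha\beta/2$, there are $k$ actual blocks whose home is $v$. In this case $S\ge k-Z(d+1)=R+1$. Since $2^{-k}=2^{-R-1}\alpha^Z$, we have $\alpha\beta/2=\Omega(R^{-(Z+1)}2^{-R})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Parts (3) and (4) are Lemma~\ref{lem:three} and Claim~\ref{clm:tail}. It remains to prove the two upper bounds.

Let $Z=4$. By Lemma~\ref{lem:reduce}, Claim~\ref{clm:start}, and the monotonicity of $\Phi_4$, we have $S\preceq\Phi_4^L(X_0)$. Since $X_0$ is good, Lemma~\ref{lem:invariant} implies that $\Phi_4^L(X_0)$ is good.

The function $\varphi$ is increasing and convex on $\NN$. Indeed, $\varphi(1)-\varphi(0)=2.2$, and its second difference at $k$ is $s^k\bigl(0.16\,(3k-5)+3.36\bigr)>0$. Therefore $\E[\varphi(S)]\le0$. Markov's inequality, applied to the nonnegative variable $\varphi(S)+5$, gives
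\[
\Pr[S>R]\le\frac5{\varphi(R+1)+5}\le\frac{25}{7\,(3R-2)}\cdot\left(\frac57\right)^R .
\]
For $R\ge2$, the coefficient is at most $2/R$. For $R=1$, the bound in part (1) exceeds $1$. This proves part (1).

Let $Z=5$. Claim~\ref{clm:start} implies that $(\Poi(3)-5)_+\preceq(X_0-1)_+$. With $\sigma=9/5$,
\[
\E[\sigma^{(X_0-1)_+}]=\frac67+\frac17\cdot\sigma\cdot5=\frac{15}7 .
\]
By Lemma~\ref{lem:reduce} and Claim~\ref{clm:five}, $\E[\sigma^S]\le15/7$. Hence
\[
\Pr[S>R]\le\frac{15}7\cdot\left(\frac59\right)^{R+1}\le1.2\cdot\left(\frac59\right)^R,
\]
which proves part (2).\qed

\end{document}
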